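\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\bE{\mathbf E}\def\Eb{\bar{\mathbb E}}
\def\M{\mathscr M}\def\F{\mathscr F}\def\G{\mathscr G}
\def\D{\mathscr D}\def\B{\mathscr B}
\def\d{{\rm d}}\def\Div{{\rm div}}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}
\allowdisplaybreaks

\title{\bf Uniqueness in Law for Superprocesses and Fleming--Viot Processes Driven by Measure Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniqueness for measure-valued diffusions whose branching or resampling rate depends on the current population is a long-standing problem. Earlier results need a discrete type space, a nearly constant rate, or a special form of interaction. By a noise decomposition argument, we prove uniqueness in law for superprocesses with a general spatial motion and a positive branching rate which is H\"older continuous, of order greater than $2/3$, in smooth averages of the population. No smallness is assumed, and locally regulated super-Brownian motion is covered in every dimension. The corresponding result is proved for Fleming--Viot processes. As applications, we obtain well-posedness and the convergence of Moran models with frequency dependent resampling.
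\end{abstract}

\section{Introduction}

Let $E$ be a Polish space and $\M$ the space of finite Borel measures on $E$, with the weak topology. Let $P_t$ be the semigroup of a conservative c\`adl\`ag strong Markov process on $E$ such that $(t,x)\mapsto P_t\phi(x)$ is continuous for $\phi\in C_b(E)$. We write $\phi\in D(A)$ if $\phi\in C_b(E)$ and $P_t\phi-\phi=\int_0^tP_sA\phi\,\d s$ for some $A\phi\in C_b(E)$. Fix $T>0$ and measurable functions
$$b:\M\times E\to\R,\qquad \gamma:\M\times E\to(0,\infty).$$
Consider the following martingale problem for a continuous adapted $\M$-valued process $(X_t)_{t\in[0,T]}$ on a filtered probability space $(\Omega,\F,\{\F_t\},\P)$: for every $\phi\in D(A)$,
\begin{equation}\label{MP}
M_t(\phi):=X_t(\phi)-X_0(\phi)-\int_0^tX_s\big(A\phi+b(X_s,\cdot)\phi\big)\d s
\end{equation}
is a continuous local martingale with
\begin{equation}\label{SP}
\<M(\phi)\>_t=\int_0^tX_s\big(\gamma(X_s,\cdot)\phi^2\big)\d s.
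\end{equation}
A solution is a superprocess with motion $A$, growth rate $b$ and branching rate $\gamma$. For a Fleming--Viot process, $X_t$ belongs to the space $\mathscr P(E)$ of probability measures and \eqref{SP} is replaced by
\begin{equation}\label{FV}
\<M(\phi)\>_t=\frac12\int_0^t\!\iint\kappa(X_s,x,x')\big(\phi(x)-\phi(x')\big)^2X_s(\d x)X_s(\d x')\,\d s,
\end{equation}
where the resampling rate $\kappa$ is symmetric in $(x,x')$. We study uniqueness in law for both problems.

Solutions arise as limit points of interacting particle systems \cite{MR}. A basic example is $\gamma(\mu,x)=\Gamma(x,\rho*\mu(x))$ on $\R^d$, where reproduction depends on the population density near $x$; see \cite{EK} for models of this kind. Uniqueness is what turns tightness of such systems into convergence.

When the coefficients do not depend on the measure, uniqueness follows from duality. Interaction in $b$ is handled by Dawson's Girsanov theorem \cite{D}, and interaction in the motion by historical calculus \cite{P95,P} or by the lookdown construction \cite{DK}. Interaction in the noise is the case left open by this theory; see \cite[Chapter V]{P} and the introduction of \cite{ABBP}. The noise is infinite-dimensional, and it degenerates like a square root wherever the population vanishes.

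The closest results known to us are the following. Dawson and March \cite{DM} proved uniqueness for resampling rates which are close to a constant in a very strong norm. For finite $E$, the superprocess problem was solved by Athreya, Barlow, Bass and Perkins \cite{ABBP} and by Bass and Perkins \cite{BP1}; countable $E$ was treated in \cite{BP2} under weighted H\"older conditions. Rates depending on the total mass are covered by \cite{DK}, and a class of rates produced by reweighting mass along historical paths by \cite{P95}. On the real line, Mytnik and Xiong \cite{MX} and Ji, Xiong and Yang \cite{JXY} treated special interactions through equations for distribution functions. For stochastic heat equations, Han \cite{H} has recently proved weak uniqueness for all H\"older exponents, but the coefficient must be non-degenerate, which excludes branching noise. Moreover, according to \cite{PN}, pathwise uniqueness fails for the density equation of super-Brownian motion even with a constant rate. To our knowledge, uniqueness in law has remained open for Brownian motion on $\R^d$ and $\gamma(\mu,x)=\Gamma(\rho*\mu(x))$ with general smooth $\rho$ and smooth positive $\Gamma$.

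Our starting point is the noise decomposition of Huang and Wang \cite{HW}. For McKean--Vlasov SDEs, they split a distribution dependent noise into a distribution free part and a remainder. The first part regularizes, and pays for the discrepancy between two remainders, so that time marginals can be compared even when path laws are singular. They do this by conditioning on the remainder, which is not possible here because $\gamma(X_t,\cdot)$ is random. We apply the decomposition to a noisy observation of $X$ instead.

To explain the idea, let a fair coin $\theta=\pm1$ choose between two solutions. We have to show that $X$ carries no information on $\theta$. Over a short time, a change of the unit of mass gives
$$\gamma=1+\tilde\gamma,\qquad 0\le\tilde\gamma\le\tfrac18.$$
At time $r<t$, observe a Poisson sample of $X_r$ with intensity $K=4/(t-r)$. The constant part of the noise erases information fast enough to pay for the growth of $K$, and the sample reveals $X_t$ as $r\uparrow t$. If the observation determines $\gamma$ up to an error $\delta$, the remainder produces information at relative rate $K^2\delta^2$. The sample alone gives $\delta\approx K^{-1/2}$, even for smooth $\gamma$, and the resulting rate $1/(t-r)$ is not integrable. We therefore also observe the averages on which $\gamma$ depends, with a Gaussian error of variance $1/L\ll 1/K$. The constant part of the noise then yields a dissipation of order $K$ in \emph{every} direction of the Gaussian observation, however degenerate $X_r$ is; see \eqref{I2}. For $\beta$-H\"older rates, the estimate closes if $K^{1/\beta}\ll L\ll K^{3/2}$.

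Some ingredients are borrowed. That Poisson samples of a superprocess evolve as branching particle systems is classical, see \cite{KR}. Comparing two forward equations by absorbing the difference of their coefficients into a dissipation term is the method of \cite{BRS}, and was used with conditional coefficients in \cite{La}. Identity \eqref{GR} is standard for Gaussian channels, cf.\ \cite{GSV}.

We do not claim that the exponent $2/3$ is optimal; for finite $E$, less regularity suffices by \cite{ABBP,BP1}. We do not treat interaction in the motion, dependence on pointwise values of a density, or general rates which are only Lipschitz in a Wasserstein distance.

Sections 2 and 3 prove uniqueness for superprocesses and for Fleming--Viot processes. Section 4 gives the applications to well-posedness and particle approximation.

\section{Superprocess case}

\subsection{Uniqueness in law}

Let $\M_R:=\{\mu\in\M:\mu(1)\le R\}$. We write $|\cdot|$ for the norm of $\ell^2$ and $\|\cdot\|$ for the Hilbert--Schmidt norm, and regard $\R^n$ as a subspace of $\ell^2$.

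\begin{enumerate}
\item[{\bf (A)}] There exist $\beta\in(\frac23,1]$, a bounded continuous map $e=(e_j):E\to\ell^2$ with $e_j\in D(A)$ and $\sup_x\sum_j|Ae_j(x)|^2<\infty$, and a measurable family of operators $w(x)$ on $\ell^2$ with $\sup_x\|w(x)\|<\infty$, such that the following holds. For every $R>0$ there is $C_R>0$ such that, for $\mu,\mu'\in\M_R$ and $x\in E$,
\begin{align*}
&C_R^{-1}\le\gamma(\mu,x)\le C_R,\qquad |b(\mu,x)|\le C_R,\\
&|\gamma(\mu,x)-\gamma(\mu',x)|\le C_R\big|w(x)\big(\mu(e)-\mu'(e)\big)\big|^\beta.
\end{align*}
Moreover, $\gamma(\mu,\cdot)$ is continuous and
$$\lim_{t\downarrow0}\sup_{\mu\in\M_R,\,x\in E}\int|\gamma(\mu,x')-\gamma(\mu,x)|P_t(x,\d x')=0.$$
\end{enumerate}

\begin{thm}\label{T1}
Assume {\bf (A)}. Any two solutions of \eqref{MP}, \eqref{SP} with the same initial distribution have the same law on $C([0,T];\M)$.
\end{thm}

\begin{exa}\label{EX}
(1) Let $E=\R^d$, $A=\frac12\Delta$ and $\gamma(\mu,x)=\Gamma(x,\rho*\mu(x))$. Suppose that $\rho(x)=\int\exp(i\<k,x\>)\hat\rho(\d k)$ is real, and that $m(\d k):=(1+|k|^2)|\hat\rho|(\d k)$ is finite; any real Schwartz function will do. Suppose that on each set $\R^d\times[-R,R]$, the function $\Gamma$ is uniformly continuous, lies between two positive constants, and is $\beta$-H\"older in the second variable uniformly in the first. Then $\gamma$ satisfies {\bf (A)}. Indeed, embed the real Hilbert space $L^2(m;\mathbb C)$ in $\ell^2$ and put
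$$e(x)(k):=\frac{\exp(-i\<k,x\>)}{1+|k|^2},\qquad w(x)h:={\rm Re}\int\exp(i\<k,x\>)h(k)(1+|k|^2)\hat\rho(\d k).$$
Then $e$ and $\Delta e$ are bounded, $w$ is bounded and of rank one, and $w(x)\mu(e)=\rho*\mu(x)$.

(2) Let $E$ be compact, and let $\gamma$ be positive, jointly continuous, and $\beta$-H\"older in $(\mu(\phi_j))_j\in\ell^2$ uniformly in $x$. If $a_j^2:=\|\phi_j\|_\infty+\|A\phi_j\|_\infty>0$ is summable, then $\gamma$ satisfies {\bf (A)} with $e_j=\phi_j/a_j$ and $w={\rm diag}(a_j)$.
\end{exa}

The theorem follows from a short time estimate, which is proved in the next two subsections.

\begin{prp}\label{P1}
Assume {\bf (A)}. For every $R>0$ there exist $\tau_0,C>0$ with the following property. If $\tau\le\tau_0$, $X$ is a solution on $[0,\tau]$ with deterministic $X_0=\mu_0\in\M_R$, and $\theta$ is $\F_0$-measurable with $|\theta|\le1$ and $\E\theta=0$, then
$$\E\big[\E(\theta|X_\tau)^2\big]\le C\tau^2.$$
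\end{prp}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\P^+,\P^-$ be the two laws. On $\{\pm1\}\times C([0,T];\M)$, with coordinates $(\theta,X)$, take $\P:=\frac12(\delta_1\otimes\P^++\delta_{-1}\otimes\P^-)$ and $\F_t:=\sigma(\theta,X_s:s\le t)$. Then $X$ is a solution. Put
$$\tau:=2^{-k}T,\qquad \mathscr H_j:=\sigma(X_{i\tau}:0\le i\le j),\qquad N_j:=\E(\theta|\mathscr H_j).$$
Since the initial distributions agree, $N_0=0$.

Every $\phi\in D(A)$ equals $\int_0^\infty\exp(-s)P_s\psi\,\d s$ with $\psi=\phi-A\phi$. The martingale identities, stopped when the mass reaches an integer level, are stable under bounded pointwise convergence of $\psi$. Hence the martingale problem reduces to countably many identities. It follows that, under almost every regular conditional probability given $\mathscr H_j$, the process $X_{j\tau+\cdot}$ is a solution for the filtration $\F_{j\tau+\cdot}$, with deterministic initial value. For large $k$, Proposition \ref{P1} applied to $(\theta-N_j)/2$ gives
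$$\E\big((N_{j+1}-N_j)^2\big|\mathscr H_j\big)\le4C\tau^2\quad\text{on }\{X_{j\tau}(1)\le R\}.$$
The sum $\sum_{j<2^k}(N_{j+1}-N_j)1_{\{X_{j\tau}(1)\le R\}}$ has orthogonal terms, and equals $N_{2^k}$ if the mass never exceeds $R$. Therefore
$$\E N_{2^k}^2\le4CT\tau+\P\Big(\sup_{t\le T}X_t(1)>R\Big).$$
Let $k\to\infty$ and then $R\to\infty$. By martingale convergence and path continuity, $\E(\theta|X)=0$. This means that $\P^+=\P^-$.
\end{proof}

\subsection{A noisy observation}

Let $X,\theta,\mu_0,\tau$ be as in Proposition \ref{P1}. By adding a coordinate, we may assume $e_1=1$. Fix
$$\alpha\in\Big(\frac1\beta,\frac32\Big),\qquad \eta:=\frac12\min\Big\{\alpha\beta-1,\frac32-\alpha\Big\},\qquad \vv\in\Big(0,\frac18\Big].$$
Constants $C$ may depend on these numbers, on $R$ and on the data in {\bf (A)}, but on nothing else. In particular, they do not depend on the dimension $n$ introduced below.

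For fixed $t\in(0,\tau]$ and for $r\in[0,t)$, let
$$v:=\frac{1+\vv/2}{\gamma(\mu_0,\cdot)},\qquad v_r:=P_{t-r}v,\qquad K=K_r:=\frac4{t-r},\qquad L=L_r:=K_r^\alpha.$$
Then $C^{-1}\le v_r\le C$, $K'=K^2/4$ and $(\sqrt L)'=\frac\alpha8K\sqrt L$. Let
$$U:=\{\mu:|\mu(e)-\mu_0(e)|\le\vv_0\},\qquad \zeta:=\inf\{r:|X_r(e)-\mu_0(e)|\ge\vv_0\}.$$
By {\bf (A)}, we can choose $\vv_0,\tau_0\in(0,\frac12]$, uniformly in $\mu_0\in\M_R$, such that
\begin{equation}\label{C}
c(x)=c_r(\mu,x):=\gamma(\mu,x)v_r(x)\in[1,1+\vv],\quad |b(\mu,x)|\le\frac K{16},\qquad \mu\in U.
\end{equation}
The $\ell^2$-valued process $X_r(e)$ is continuous. Up to time $\zeta$, its drift and the trace of its bracket density are bounded. So the BDG inequality with exponent $4$ gives
\begin{equation}\label{Z}
\P(\zeta\le\tau)\le C\tau^2.
\end{equation}
We take $\tau_0$ so small that the right side is less than $1$.

Fix $n\ge1$ and put $e^n:=(e_1,\dots,e_n)$. For $\mu\in U$ write
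$$\nu:=v_r\mu,\qquad \tilde e:=e^n/v_r,\qquad Z:=\mu(e^n)=\nu(\tilde e).$$
The \emph{observation} of $\mu$ at time $r$ is the pair $(\Pi,Y)$, where $\Pi$ is a Poisson random measure with intensity $K\nu$, and
$$Y:=\sqrt L\,Z+\xi$$
for an independent standard Gaussian vector $\xi$ in $\R^n$. We denote the corresponding expectation by $\bE=\bE^{r,\mu}$, and its $L^p$-norm by $\|\cdot\|_p$. Sums over $x\in\Pi$ count multiplicities. We use Mecke's formula \cite[Theorem 4.1]{LP},
\begin{equation}\label{ME}
K\int\bE[H(x,\Pi)]\nu(\d x)=\bE\sum_{x\in\Pi}H(x,\Pi-\delta_x).
\end{equation}
We also use the following consequence of the Rosenthal inequality for Poisson integrals \cite{MaR}: for $p\ge2$ and bounded $h$ with values in a separable Hilbert space,
\begin{equation}\label{RO}
\big\|(K^{-1}\Pi-\nu)(h)\big\|_p\le C_pK^{-1/2}\sup|h|,\qquad \|\Pi(1)\|_p\le C_pK.
\end{equation}

For a function $f(\Pi,y)$, let $\nabla$ be the gradient in $y$, and let
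$$\Delta_xf:=f(\Pi+\delta_x,y)-f(\Pi,y),\qquad \partial_xf:=\<\tilde e(x),\nabla f\>.$$
Define
\begin{equation}\label{G}
\begin{split}
\G_rf(\mu):={}&\bE\int\Big\{\frac{c(x)}2\big(K\Delta_x+\sqrt L\,\partial_x\big)^2f+\Big(\frac{K^2}4+Kb(\mu,x)\Big)\Delta_xf\Big\}\nu(\d x)\\
&+\sqrt L\,\bE\Big\<\frac\alpha8KZ+\mu\big(Ae^n+b(\mu,\cdot)e^n\big),\nabla f\Big\>.
\end{split}
\end{equation}
Moving the derivatives onto the Gaussian density shows that $f\mapsto\G_rf(\mu)$ is a signed measure of total variation at most $CK^2$. In this way $\G_rf$ is defined for all bounded measurable $f$.

Let $\Eb[\,\cdot\,]=\Eb_r[\,\cdot\,]:=\E[1_{\{r\le\zeta\}}\bE^{r,X_r}(\cdot)]$. Under $\Eb$, the quantities $\nu,c,b,Z$ are evaluated at $\mu=X_r$. With conditional expectations taken for this finite measure, put
$$G:=\Eb(\theta|X_r),\qquad g:=\Eb(\theta|\Pi,Y)=\Eb(G|\Pi,Y),\qquad W_r:=\Eb G^2,\qquad V_r:=\Eb g^2.$$
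Note that $W_r$ depends neither on $t$ nor on $n$, and that $V_0=0$. For measurable $f$ with $|f|\le1$, let
$$\Lambda_r(f):=\Eb[2\theta f-f^2]=V_r-\Eb(f-g)^2,\qquad I_r(f):=\E\big[1_{\{r\le\zeta\}}\big(2\theta\G_rf-\G_r(f^2)\big)(X_r)\big].$$
We call such an $f$ a \emph{version of $g$} if $\Eb(f-g)^2=0$.

\begin{lem}\label{L1}
Let $J$ be measurable and locally bounded on $[0,t)$. If $I_r(f)\le J_r$ for every $r$ and every version $f$ of $g$, then
$$V_s\le\int_0^sJ_r\,\d r+3\P(\zeta<s),\qquad s<t.$$
\end{lem}

\begin{proof}
(a) Suppose that $\phi_r\in D(A)$ and that $\phi_r,\partial_r\phi_r,A\phi_r$ are bounded and jointly continuous. By Riemann sums, as in \cite[Proposition II.5.7]{P}, $X_r(\phi_r)$ is a continuous semimartingale with drift $X_r(\partial_r\phi_r+A\phi_r+b\phi_r)$ and bracket density $X_r(\gamma\phi_r^2)$. Approximating $\psi\in C_b(E)$ by $a^{-1}\int_0^aP_q\psi\,\d q$ extends this to $\phi_r=P_{s-r}\psi$, with drift $X_r(b\phi_r)$. Joint brackets follow by polarization.

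Let $Q_{r,s}$ be the Markov kernel on observations which keeps $y$ fixed and moves the points of $\Pi$ independently with the kernel $P_{s-r}(x,\d x')v_s(x')/v_r(x)$. Take
$$f(\Pi,y)=\exp(i\<z,y\>)\prod_{x\in\Pi}\phi(x),\qquad z\in\R^n,\quad \phi\in C(E;[0,1]).$$
Then $Q_{r,s}f$ has the same form, with $\phi_r:=P_{s-r}(v_s\phi)/v_r$ in place of $\phi$, and
$$F_r(\mu):=\bE^{r,\mu}Q_{r,s}f=\exp\Big[K_r\,\mu\big(P_{s-r}(v_s(\phi-1))\big)+i\sqrt{L_r}\<z,\mu(e^n)\>-\frac{|z|^2}2\Big].$$
On $Q_{r,s}f$, the operators $\Delta_x$ and $\partial_x$ act as multiplication by $\phi_r(x)-1$ and by $i\<z,\tilde e(x)\>$. So by It\^o's formula, the drift of $F_r(X_r)$ is $(\G_rQ_{r,s}f)(X_r)$. Let $h>0$ and $\vartheta\in\{1,\theta\}$. Stopping $\vartheta\exp(r/h)F_r(X_r)$ at $s\wedge\zeta$, we get
\begin{align*}
\exp(s/h)\,\Eb_s[\vartheta f]={}&\Eb_0[\vartheta Q_{0,s}f]-\E\big[1_{\{\zeta<s\}}\exp(\zeta/h)\,\vartheta\,\bE^{\zeta,X_\zeta}Q_{\zeta,s}f\big]\\
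&+\int_0^s\exp(r/h)\Big\{\frac1h\Eb_r[\vartheta Q_{r,s}f]+\E\big[1_{\{r\le\zeta\}}\vartheta\,(\G_rQ_{r,s}f)(X_r)\big]\Big\}\d r.
\end{align*}
Both sides are finite signed measures in $f$, and our test functions determine such measures. Hence the identity holds for all bounded measurable $f$.

(b) Put $V_r^h:=\sup_{|f|\le1}\{\Lambda_r(f)+hI_r(f)\}$ and $J_r^h:=(V_r^h-V_r)/h$, so that $|J_r^h|\le CK_r^2$. The functions $V_r^h$ and $V_r=\sup_{|f|\le 1}\Lambda_r(f)$ are measurable in $r$, since the suprema can be restricted to a fixed countable family of simple functions.

Apply (a) to $(\vartheta,f)=(\theta,2f)$ and to $(1,-f^2)$, and add. A Markov kernel on a standard Borel space is a mixture of measurable maps. Hence the resulting expression in braces is at most $V_r^h/h$, and the initial term is at most $V_0=0$. Thus
$$\exp(s/h)V_s\le\int_0^s\exp(r/h)\Big(\frac{V_r}h+J_r^h\Big)\d r+3\E\big[1_{\{\zeta<s\}}\exp(\zeta/h)\big].$$
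The function $s\mapsto\int_0^sJ_r^h\d r+3\P(\zeta<s)$ satisfies the same relation with equality. By Gronwall's lemma, it dominates $V_s$.

(c) By Fatou's lemma, it remains to show that $\limsup_{h\downarrow0}J_r^h\le J_r$ for each $r$. Choose $f_h$ attaining $V_r^h$ up to $h^2$. Then $J_r^h\le I_r(f_h)+h$ and $\Eb(f_h-g)^2=O(h)$. The functional $I_r$ is given by two signed measures. Let $N$ be a null set for the $\Eb$-law of $(\Pi,Y)$ which carries their singular parts. Then $\tilde f_h:=g1_{N^c}+f_h1_N$ is a version of $g$. Since $f_h\to g$ boundedly and in measure, $I_r(f_h)-I_r(\tilde f_h)\to0$. As $I_r(\tilde f_h)\le J_r$, the claim follows.
\end{proof}

The next lemma estimates the coefficients from $Y$. At a fixed time $r$, call $\mu\in U$ \emph{good} if $|\mu(e)-\mu(e^n)|\le L^{-1/2}$.

\begin{lem}\label{L2}
Let $h(\mu,x)$ be measurable, with $|h|\le C$ and
$$|h(\mu,x)-h(\mu',x)|\le C\big|w(x)(\mu(e)-\mu'(e))\big|^\beta,\qquad\mu,\mu'\in U.$$
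Then there is a measurable function $\hat h(x,y)$, smooth in $y$, such that $|\hat h|+|\nabla\hat h|\le C$ and, for good $\mu$, $x\in E$ and $p\ge2$,
$$\|h(\mu,x)-\hat h(x,Y)\|_p+\|\nabla\hat h(x,Y)\|_p\le C_pL^{-\beta/2}.$$
\end{lem}

\begin{proof}
Choose $\mu_k\in U$ such that $\{\mu_k(e)\}$ is dense in $\{\mu(e):\mu\in U\}$, and take the McShane extension
$$h^0(x,a):=\min\Big\{\sup|h|,\ \inf_k\big(h(\mu_k,x)+C|a-w(x)\mu_k(e)|^\beta\big)\Big\},\qquad a\in\ell^2.$$
It is bounded and $\beta$-H\"older in $a$, and $h^0(x,w(x)\mu(e))=h(\mu,x)$ on $U$. Let $\xi'$ be an independent copy of $\xi$, with expectation $\E'$, and set $\hat h(x,y):=\E'h^0(x,L^{-1/2}w(x)(y+\xi'))$. For any constant $a_0$,
$$\nabla\hat h(x,y)=\E'\big[\big(h^0(x,L^{-1/2}w(x)(y+\xi'))-a_0\big)\xi'\big].$$
By Bessel's inequality, $\nabla\hat h$ is bounded. For the same reason, if $\mu$ is good, both $|h(\mu,x)-\hat h(x,Y)|$ and $|\nabla\hat h(x,Y)|$ are at most
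$$\Big(\E'\big|h^0(x,L^{-1/2}w(x)(Y+\xi'))-h(\mu,x)\big|^2\Big)^{1/2}\le CL^{-\beta/2}\big(1+|w(x)\xi|\big).$$
Finally, $\|w(x)\xi\|_p\le C_p\|w(x)\|$.
\end{proof}

\subsection{Noise decomposition}

\begin{lem}\label{L3}
Let $\pi_n(r):=\P(|X_r(e)-X_r(e^n)|>L_r^{-1/2})$. For every $r<t$ and every version $f$ of $g$,
$$I_r(f)\le C\big\{K^{1-\eta}W_r+K^{-1}+K^3\pi_n(r)\big\}.$$
\end{lem}

\begin{proof}
(a) \emph{Preparations.} Let $\lambda(\Pi,\d\mu)$ be a regular conditional law of $X_r$ given $\Pi$ under $\Eb$, carried by $U$. By Bayes' formula, we may take
$$g(\Pi,y)=\frac{\int G(\mu)\exp[\sqrt L\<\mu(e^n),y\>-\frac L2|\mu(e^n)|^2]\,\lambda(\Pi,\d\mu)}{\int\exp[\sqrt L\<\mu(e^n),y\>-\frac L2|\mu(e^n)|^2]\,\lambda(\Pi,\d\mu)}.$$
This function is smooth in $y$, with bounded derivatives. Put $u:=G-g(\Pi,Y)$. Then $|u|\le2$, $\Eb u^2\le W_r$, and
\begin{equation}\label{GR}
\nabla g=\sqrt L\;\Eb(uZ|\Pi,Y),\qquad |\nabla g|^2\le CL.
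\end{equation}
Moreover,
\begin{equation}\label{OR}
\Eb[u\,\Psi(\Pi,Y)]=0\quad\text{for every integrable function $\Psi$ of the observation.}
\end{equation}
Let $\hat c$ be given by Lemma \ref{L2} for $h=c$. For $x\in\Pi$, write $d_x:=c(x)-\hat c(x,Y)$ and
\begin{align*}
p_x^+&:=f(\Pi+\delta_x,Y)-g(\Pi,Y),& q_x&:=\partial_xg(\Pi,Y),\\
p_x^-&:=g(\Pi-\delta_x,Y)-g(\Pi,Y),& q_x^-&:=\partial_xg(\Pi-\delta_x,Y).
\end{align*}

In $I_r(f)$ we may replace $\theta$ by $G$. Since $\G_r1=0$, we obtain $I_r(f)$ by applying \eqref{G} to $-(G-f)^2$, with $G$ held fixed, and integrating over $\{r\le\zeta\}$. By \eqref{ME}, every term is absolutely continuous with respect to the $\Eb$-law of $(\Pi,Y)$, except possibly the evaluation at $\Pi+2\delta_x$ in $\Delta_x^2$. In all other terms we replace $f$ by $g$. We now decompose $c=1+(c-1)$ in the mixed term of \eqref{G}, and write $I_r(f)=I_1+I_2+I_3+I_4$, where
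\begin{itemize}
\item $I_1$ collects the terms without derivatives in $y$;
\item $I_2$ collects $K\sqrt L\,\Delta_x\partial_x$ and the second line of \eqref{G};
\item $I_3$ comes from $(c-1)K\sqrt L\,\Delta_x\partial_x$;
\item $I_4$ comes from $\frac12cL\,\partial_x^2$.
\end{itemize}

(b) \emph{Births and deaths.} By \eqref{ME},
$$I_1=\Eb\sum_{x\in\Pi}\sum_\pm r_x^\pm\big(2up_x^\pm-(p_x^\pm)^2\big),\qquad r_x^+:=\frac{Kc(x)}2,\quad r_x^-:=\frac{Kc(x)}2-\frac K4-b(X_r,x).$$
By \eqref{OR}, the terms linear in $u$ may be replaced by $Kd_xup_x^++(Kd_x-2b)up_x^-$. By \eqref{C}, $r_x^+\ge K/2$ and $r_x^-\ge3K/16$. So Young's inequality gives
\begin{equation}\label{I1}
I_1\le\Eb\sum_{x\in\Pi}\Big\{-\frac K8(p_x^-)^2+C\big(Kd_x^2+K^{-1}\big)u^2\Big\}.
\end{equation}

(c) \emph{The constant part of the noise.} For bounded $\phi$ and $H$, \eqref{ME} implies
\begin{equation}\label{IP}
K\int\phi(x)\,\bE[\Delta_xH]\,\nu(\d x)=\bE\big[(\Pi-K\nu)(\phi)\,H\big].
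\end{equation}
Since $\nabla(-u^2)=2u\nabla g$, it follows that
$$I_2=2\sqrt L\,\Eb\Big[u\Big\<\Pi(\tilde e)-\Big(1-\frac\alpha8\Big)KZ+X_r(Ae^n+be^n),\nabla g\Big\>\Big].$$
The term with $\Pi(\tilde e)$ vanishes by \eqref{OR}. By \eqref{GR}, the term with $Z$ equals $-(2-\frac\alpha4)K\Eb|\nabla g|^2$, and $2-\frac\alpha4>\frac{13}8$. The last vector is bounded. Hence
\begin{equation}\label{I2}
I_2\le-\frac32K\,\Eb|\nabla g|^2+\frac{CL}K\,\Eb u^2.
\end{equation}

(d) \emph{The remainder.} By \eqref{ME} and then \eqref{OR},
\begin{align*}
I_3&=2\sqrt L\,\Eb\sum_{x\in\Pi}(c(x)-1)\big\{uq_x-(u-p_x^-)q_x^-\big\}\\
&=2\sqrt L\,\Eb\sum_{x\in\Pi}\big\{d_xu(q_x-q_x^-)+(c(x)-1)p_x^-q_x^-\big\}.
\end{align*}
Since $0\le c-1\le\vv$ and $16\vv^2\le2\vv$, Young's inequality yields
$$I_3\le\Eb\sum_{x\in\Pi}\Big\{\frac K{16}(p_x^-)^2+\frac{2K}\vv d_x^2u^2+\frac{\vv L}K\big(q_x^2+3(q_x^-)^2\big)\Big\}.$$
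Let $\D:=\Eb\int(\partial_xg)^2\nu(\d x)$ and $B_0:=(K^{-1}\Pi-\nu)(\tilde e\otimes\tilde e)$. Then
\begin{equation}\label{DD}
\frac1K\Eb\sum_{x\in\Pi}(q_x^-)^2=\D,\qquad \frac1K\Eb\sum_{x\in\Pi}q_x^2=\D+\Eb\<\nabla g,B_0\nabla g\>,
\end{equation}
where the first identity is \eqref{ME}. Therefore
\begin{equation}\label{I3}
I_3\le\Eb\sum_{x\in\Pi}\Big\{\frac K{16}(p_x^-)^2+CKd_x^2u^2\Big\}+4\vv L\D+L\,\Eb\big[\|B_0\|\,|\nabla g|^2\big].
\end{equation}

(e) \emph{The second order term in $y$.} Let
$$B:=\nu(c\,\tilde e\otimes\tilde e)-K^{-1}\Pi\big(\hat c(\cdot,Y)\,\tilde e\otimes\tilde e\big).$$
Since $\partial_x^2(-u^2)=2u\,\partial_x^2g-2(\partial_xg)^2$, \eqref{OR} gives
$$I_4=-L\,\Eb\int c(x)(\partial_xg)^2\nu(\d x)+L\,\Eb\big[u\,{\rm tr}(B\nabla^2g)\big].$$
By Gaussian integration by parts in $\xi$,
$$\Eb\big[u\,{\rm tr}(B\nabla^2g)\big]=\Eb\big[u\<B\xi-\Div B,\nabla g\>+\<\nabla g,B\nabla g\>\big],$$
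where the divergence is taken in $y$. Hence
\begin{equation}\label{I4}
I_4\le-L\,\Eb\int c(x)(\partial_xg)^2\nu(\d x)+\Eb\Big[\Big(\frac K2+L\|B\|\Big)|\nabla g|^2+\frac{L^2}K|B\xi-\Div B|^2u^2\Big].
\end{equation}

(f) \emph{Conclusion.} Add \eqref{I1}, \eqref{I2}, \eqref{I3} and \eqref{I4}. Since $c\ge1\ge4\vv$, we obtain
\begin{equation}\label{SUM}
I_r(f)\le K\,\Eb\big[(\Xi_1-1)|\nabla g|^2+C\,\Xi_2u^2\big],
\end{equation}
where
$$\Xi_1:=\frac LK\big(\|B_0\|+\|B\|\big),\qquad \Xi_2:=\sum_{x\in\Pi}d_x^2+\frac{\Pi(1)+L}{K^2}+\frac{L^2}{K^2}|B\xi-\Div B|^2.$$

Let $\mu$ be good. Write $B=B_1+B_2$, with $B_1:=(\nu-K^{-1}\Pi)(c\,\tilde e\otimes\tilde e)$. By \eqref{RO} and the independence of $\Pi$ and $\xi$, the $L^p$-norms of $\|B_0\|$, $\|B_1\|$ and $|B_1\xi|$ are at most $C_pK^{-1/2}$. Next,
$$\|B_2\|+|B_2\xi|+|\Div B|\le\frac CK\sum_{x\in\Pi}\Big\{|d_x|\big(1+|\<\tilde e(x),\xi\>|\big)+|\nabla\hat c(x,Y)|\Big\}.$$
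Apply Minkowski's inequality given $\Pi$, and then Lemma \ref{L2} and \eqref{RO}. The $L^p$-norm of the right side is at most $C_pL^{-\beta/2}\le C_pK^{-1/2}$. In the same way, $\|\sum_{x\in\Pi}d_x^2\|_p\le C_pKL^{-\beta}$. Consequently,
\begin{equation}\label{XI}
\|\Xi_1\|_p+\|\Xi_2\|_p\le C_p\big(K^{\alpha-3/2}+K^{1-\alpha\beta}\big)\le C_pK^{-2\eta}.
\end{equation}
Take $p=2/\eta$, and use $|\nabla g|^2\le CL$ together with
$$\Xi_1-1\le\Xi_1^p,\qquad \Xi_2u^2\le K^{-\eta}u^2+4K^{\eta(p-1)}\Xi_2^p.$$
Thus the event that $X_r$ is good contributes at most $C(K^{1-\eta}W_r+K^{-1})$ to \eqref{SUM}.

For any $\mu\in U$, the boundedness of $\hat c$ and $\nabla\hat c$ gives $\bE\,\Xi_1\le CK^{1/2}$ and $\bE\,\Xi_2\le CK$. So the complementary event contributes at most $CK^3\pi_n(r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\bar W:=\sup_{r\le\tau}W_r\le1$. By Lemmas \ref{L1} and \ref{L3} and by \eqref{Z}, for $s<t\le\tau$,
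\begin{equation}\label{VS}
V_s\le C\tau^\eta\bar W+C\tau^2+C\int_0^sK_r^3\pi_n(r)\,\d r.
\end{equation}
The last integral tends to $0$ as $n\to\infty$, by dominated convergence.

Let $F:\M\to[-1,1]$ be a Lipschitz function of finitely many integrals $\mu(\phi)$, $\phi\in C_b(E)$. Put $f_s(\Pi):=F((K_sv_s)^{-1}\Pi)$. Then $\Lambda_s(f_s)\le V_s$, and $\Lambda_s(f_s)$ does not depend on $n$. For $\mu\in U$, the variable $\Pi(\phi/(K_sv_s))$ has mean $\mu(\phi)$ and variance $O(1/K_s)$ under $\bE^{s,\mu}$. Letting $n\to\infty$ and then $s\uparrow t$ in \eqref{VS}, we get
$$\E\big[1_{\{t\le\zeta\}}\big(2\theta F(X_t)-F(X_t)^2\big)\big]\le C\tau^\eta\bar W+C\tau^2.$$
The supremum of the left side over such $F$ is $W_t$. Hence $\bar W\le C\tau^\eta\bar W+C\tau^2$, so that $\bar W\le C\tau^2$ if $\tau_0$ is small. Finally,
$$\E\big[\E(\theta|X_\tau)^2\big]=\sup_{|F|\le1}\E\big[2\theta F(X_\tau)-F(X_\tau)^2\big]\le W_\tau+3\P(\zeta<\tau)\le C\tau^2.\qedhere$$
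\end{proof}

\section{Fleming--Viot case}

The noise in \eqref{FV} is correlated between types, and it vanishes on constants. Accordingly, we ask for some smoothness of $\kappa$ in the type variables.

\begin{enumerate}
\item[{\bf (B)}] $E$ is compact, $b$ is bounded, and $\kappa:\mathscr P(E)\times E^2\to(0,\infty)$ is continuous. There is a Banach algebra of functions $\B\subset D(A)$, dense in $C(E)$ and containing $1$, on which $P_t$ is a strongly continuous semigroup, and such that $\|\phi\|_\infty+\|A\phi\|_\infty\le C\|\phi\|_\B$. Moreover, there exist $\beta\in(\frac23,1]$ and $\Phi=(\phi_j)_{j\ge1}$ with $\sum_j\|\phi_j\|_\B<\infty$ such that, for all $\mu,\mu',x,x'$,
\begin{align*}
&|\kappa(\mu,x,x')-\kappa(\mu',x,x')|\le C|\mu(\Phi)-\mu'(\Phi)|^\beta,\\
&\kappa(\mu,x,\cdot)=\<S(\mu,x),\Phi(\cdot)\>\quad\text{for some }S(\mu,x)\in\ell^2\text{ with }|S(\mu,x)|\le C.
\end{align*}
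\end{enumerate}

For a bounded mutation operator one can take $\B=C(E)$. For Brownian mutation on the torus $\mathbb T^d$, take $\B=C^2(\mathbb T^d)$ and let $\Phi$ be the trigonometric orthonormal basis of the Sobolev space $H^k$, with $k>d+2$. The two displayed conditions then say that $\kappa$ is $\beta$-H\"older in $\mu$ for the $H^{-k}$-norm, and that $\kappa(\mu,x,\cdot)$ is bounded in $H^k$. The ratio $\max\kappa/\min\kappa$ is arbitrary.

\begin{thm}\label{T2}
Assume {\bf (B)}. Any two $\mathscr P(E)$-valued solutions of \eqref{MP}, \eqref{FV} with the same initial distribution have the same law.
\end{thm}

\begin{proof}
By the proof of Theorem \ref{T1}, it suffices to establish the estimate of Proposition \ref{P1}, uniformly in $\mu_0\in\mathscr P(E)$.

(a) \emph{Removing the degeneracy.} Let $m_r$ be the stochastic exponential of an independent Brownian motion, and put $\tilde X_r:=m_rX_r$. Since $X_\tau$ is a function of $\tilde X_\tau$, it is enough to prove the estimate for $\tilde X$. Write $\bar\mu:=\mu/\mu(1)$. The process $\tilde X$ satisfies \eqref{MP} with growth rate $b(\bar\mu,x)$ and with bracket density
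$$\mathscr Q_\mu(\phi):=\mu\big(\gamma(\mu,\cdot)\phi^2\big)+\iint\sigma(\mu,x,x')\phi(x)\phi(x')\mu(\d x)\mu(\d x'),$$
where $\gamma(\mu,x):=\mu(\kappa(\bar\mu,x,\cdot))$ and $\sigma(\mu,x,x'):=1-\kappa(\bar\mu,x,x')$. Moreover,
\begin{equation}\label{EL}
\mathscr Q_\mu(\phi)\ge\mu(1)^2\big\{(\min\kappa){\rm Var}_{\bar\mu}(\phi)+\bar\mu(\phi)^2\big\}\ge(1\wedge\min\kappa)\,\mu(1)\,\mu(\phi^2).
\end{equation}
We apply the construction of Section 2 to $\tilde X$, with
$$\vv:=\frac{1\wedge\min\kappa}{24\max\kappa}.$$

We may assume that $\phi_1=1$ and that all $\phi_j\ne0$. Put $e_j:=\phi_j/w_j$, where $w_1:=1$ and $w_j:=\|\phi_j\|_\B^{1/2}$ for $j\ge2$. Then $\sum_j(w_j^2+\|e_j\|_\B^2)<\infty$. Define $U$ and $\zeta$ as before, so that $\mu(1)\in[\frac12,\frac32]$ on $U$. By {\bf (B)}, for bounded $\psi$ and $\mu,\mu'\in U$,
\begin{equation}\label{HO}
\big|\mu\big(\psi\kappa(\bar\mu,x,\cdot)\big)-\mu'\big(\psi\kappa(\bar\mu',x,\cdot)\big)\big|\le C\|\psi\|_\infty|(\mu-\mu')(\Phi)|^\beta+C|(\mu-\mu')(\psi\Phi)|.
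\end{equation}
The family $\{1/\gamma(\mu_0,\cdot):\mu_0\in\mathscr P(E)\}$ is compact in $C(E)$. So we can choose $v$ from a fixed finite subset of $\B$ such that $1+\frac\vv4\le\gamma(\mu_0,\cdot)v\le1+\frac{3\vv}4$. With $v_r:=P_{t-r}v$, both \eqref{C} and \eqref{Z} hold for small $\vv_0$ and $\tau_0$. In particular $v_r\ge1/(2\max\kappa)$, and \eqref{EL} gives
\begin{equation}\label{EL2}
\mathscr Q_\mu(v_r\phi)\ge6\vv\,\nu(\phi^2),\qquad\mu\in U.
\end{equation}

(b) \emph{The observation.} In the definitions of $Y$, $\tilde e$, $\pi_n$ and of good measures, replace $e$ by the time dependent sequence
$$e^{(r)}:=(e_1,v_re_1,e_2,v_re_2,\dots).$$
By {\bf (B)}, its coordinates satisfy the conditions in step (a) of the proof of Lemma \ref{L1}, and both $e^{(r)}$ and $(\partial_r+A)e^{(r)}$ are uniformly bounded in $\ell^2$. It\^o's formula now gives \eqref{G}, with $\partial_r+A$ in place of $A$ and with the additional term
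\begin{equation}\label{NEW}
\frac12\,\bE\iint\sigma(\mu,x,x')\big(K\Delta_x+\sqrt L\,\partial_x\big)\big(K\Delta_{x'}+\sqrt L\,\partial_{x'}\big)f\;\nu(\d x)\nu(\d x').
\end{equation}
This term has total variation at most $CK^2$. By \eqref{ME}, it is absolutely continuous with respect to the law of $(\Pi,Y)$. Lemma \ref{L1} and the deduction of Proposition \ref{P1} from the lemmas are therefore unchanged, and so are \eqref{I1}, \eqref{I2} and \eqref{I3}. It remains to check that Lemma \ref{L3} still holds.

Let $w:={\rm diag}(w_1,w_1,w_2,w_2,\dots)$ and $k(\mu,x):=\nu(\sigma(\mu,x,\cdot))$. By {\bf (B)} and \eqref{HO}, Lemma \ref{L2} applies to $c$, to $k$ and, with $E^2$ in place of $E$, to $\sigma$. We get $\hat c$, $\hat k$ and $\hat\sigma$, and we symmetrize $\hat\sigma$ in $(x,x')$. For $x\in\Pi$, let
\begin{align*}
a_x&:=K^{-1}(\Pi-\delta_x)\big(\sigma(\mu,x,\cdot)\big)-k(\mu,x),\\
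\hat a_x&:=K^{-1}(\Pi-\delta_x)\big(\hat\sigma(x,\cdot,Y)\big)-\hat k(x,Y).
\end{align*}
Then
\begin{equation}\label{AA}
\bE\sum_{x\in\Pi}a_x^6\le CK^{-2},\qquad \Big\|\sum_{x\in\Pi}(a_x-\hat a_x)^2\Big\|_p\le C_pKL^{-\beta}.
\end{equation}
The first bound holds for all $\mu\in U$, by \eqref{ME} and \eqref{RO}. The second holds for good $\mu$, by Lemma \ref{L2} and Minkowski's inequality given $\Pi$. For arbitrary $\mu\in U$ it holds without the factor $L^{-\beta}$.

(c) \emph{Terms containing differences.} Let $I_5$ and $I_6$ be the contributions to $I_r(f)$ of $\Delta_x\Delta_{x'}$ and of the two mixed terms in \eqref{NEW}. Apply \eqref{IP} in $x'$, then \eqref{ME} in $x$, and then \eqref{OR}. This gives
\begin{align*}
I_5&=-\frac K2\,\Eb\sum_{x\in\Pi}a_x\big(2up_x^--(p_x^-)^2\big)=K\,\Eb\sum_{x\in\Pi}\Big\{(\hat a_x-a_x)up_x^-+\frac{a_x}2(p_x^-)^2\Big\},\\
I_6&=2\sqrt L\,\Eb\sum_{x\in\Pi}a_x(u-p_x^-)q_x^-=2\sqrt L\,\Eb\sum_{x\in\Pi}\big\{(a_x-\hat a_x)uq_x^--a_xp_x^-q_x^-\big\}.
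\end{align*}
By Young's inequality and \eqref{DD},
$$I_5+I_6\le2\vv L\D+K\,\Eb\sum_{x\in\Pi}\Big\{\Big(\frac1{32}+\frac{|a_x|}2+\frac{a_x^2}\vv\Big)(p_x^-)^2+C(a_x-\hat a_x)^2u^2\Big\}.$$
Since $\frac{|a|}2+\frac{a^2}\vv\le\frac1{32}+Ca^6$ and $|p_x^-|\le2$, \eqref{AA} yields
\begin{equation}\label{I56}
I_5+I_6\le2\vv L\D+\frac CK+\Eb\sum_{x\in\Pi}\Big\{\frac K{16}(p_x^-)^2+CK(a_x-\hat a_x)^2u^2\Big\}.
\end{equation}

(d) \emph{The term $\partial_x\partial_{x'}$.} We include this term in $I_4$. Put $H(x,x'):=\tilde e(x)\otimes\tilde e(x')$, and add to $B$ the symmetric matrix
$$B':=(\nu\otimes\nu)(\sigma H)-K^{-2}(\Pi\otimes\Pi)(\hat\sigma H).$$
The proof of \eqref{I4} applies to the new $B$. The first term on the right of \eqref{I4} becomes $-L\,\Eb\mathscr Q_\mu(v_r\<\tilde e,\nabla g\>)$, which is at most $-6\vv L\D$ by \eqref{EL2}.

We check that $B'$ has the same moment bounds as $B$. For bounded Hilbert space valued $h(x,x')$, put $R_x:=(K^{-1}(\Pi-\delta_x)-\nu)(h(x,\cdot))$. Then
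$$\big(K^{-2}\Pi\otimes\Pi-\nu\otimes\nu\big)(h)=\big((K^{-1}\Pi-\nu)\otimes\nu\big)(h)+\frac1K\sum_{x\in\Pi}\Big(R_x+\frac{h(x,x)}K\Big).$$
By \eqref{ME} and \eqref{RO}, $K^{-1}\bE\sum_{x\in\Pi}|R_x|^{2p}\le C_pK^{-p}$. So by H\"older's inequality and \eqref{RO}, the display has $L^p$-norm at most $C_pK^{-1/2}$. Taking $h=\sigma H$, we see that this part of $B'$ is estimated as $B_1$ was. The remaining part, $K^{-2}(\Pi\otimes\Pi)((\sigma-\hat\sigma)H)$, and its divergence are estimated as $B_2$ was, by Lemma \ref{L2} and Minkowski's inequality given $\Pi$.

Now add \eqref{I1}, \eqref{I2}, \eqref{I3}, \eqref{I56} and the new \eqref{I4}. The terms in $(p_x^-)^2$ cancel, and so do the terms in $\D$. We obtain \eqref{SUM} up to the additive term $C/K$, with $\sum_{x\in\Pi}(a_x-\hat a_x)^2$ added to $\Xi_2$. By \eqref{AA}, the bound \eqref{XI} and the bounds for arbitrary $\mu\in U$ remain valid. Hence Lemma \ref{L3} holds, and the proof is complete.
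\end{proof}

\section{Well-posedness and particle approximation}

We combine the uniqueness theorems with standard compactness arguments. We use the following form of Jakubowski's criterion \cite[Theorem II.4.1]{P}. A sequence of c\`adl\`ag $\M$-valued processes $X^N$ is tight, with continuous limit points, if the following two conditions hold.
\begin{itemize}
\item For each $a>0$ there is a compact $E_0\subset E$ with $\sup_N\P(\sup_{t\le T}X_t^N(E_0^c)>a)<a$.
\item $X^N(\phi)$ is tight with continuous limit points, for each $\phi$ in a measure separating linear subspace of $C_b(E)$ containing $1$.
\end{itemize}
We also use that limits in law of local martingales with uniformly bounded jumps are local martingales \cite[Proposition IX.1.17]{JS}.

\subsection{Superprocess case}

\begin{thm}
Assume {\bf (A)} and $\sup b<\infty$. For every $\mu\in\M$, the problem \eqref{MP}, \eqref{SP} has a solution with $X_0=\mu$, and its law is unique.
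\end{thm}

\begin{proof}
Only existence remains. First let $b=0$. On each interval $[k/N,(k+1)/N]$, let $X^N$ evolve as the critical Dawson--Watanabe process with motion $A$ and branching rate $\gamma(X^N_{k/N},\cdot)\in C_b(E)$; see \cite[Theorem II.5.1]{P}. By the log-Laplace equation, its law depends measurably on $X^N_{k/N}$.

For compact $E_0$, let $\psi_t(x)$ be the probability that the motion started at $x$ visits $E_0^c$ during $[0,T-t]$. Then $1_{E_0^c}\le\psi_t$ and $P_{t-s}\psi_t\le\psi_s$, so $X_t^N(\psi_t)$ is a supermartingale. By the maximal inequality at rational times and lower semicontinuity,
$$\P\Big(\sup_{t\le T}X_t^N(E_0^c)>a\Big)\le\frac{\mu(\psi_0)}a,$$
and $\mu(\psi_0)$ is arbitrarily small for suitable $E_0$. Also $\P(\sup_tX_t^N(1)>R)\le\mu(1)/R$. Until the mass exceeds $R$, the drift and bracket density of $X^N(\phi)$ are bounded for $\phi\in D(A)$. So $X^N$ is tight. By {\bf (A)}, the map $(\mu,\mu')\mapsto\mu(\gamma(\mu',\cdot)\phi^2)$ is continuous, and hence every limit point is a solution.

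For general $b$, change the measure by the stochastic exponential of $\iint(b/\gamma)(X_s,x)M(\d s,\d x)$, where $M$ is the martingale measure of this solution. Up to the time $T_R$ at which the mass reaches $R$, this integral has bounded bracket. Under the corresponding tilted measure, $\exp(-t\sup b^+)X_t(1)$ stopped at $T_R$ is a supermartingale. So the tilted probability of $\{T_R\le T\}$ tends to $0$ as $R\to\infty$. The exponential is therefore a martingale, and Girsanov's theorem gives a solution.
\end{proof}

In particular, super-Brownian motion on $\R^d$ with the branching rate of Example \ref{EX}(1) is well-posed for every $d\ge1$. One may add a logistic growth rate $b(\mu,x)=b_0-\rho_1*\mu(x)$, with $\rho_1\ge0$ bounded and measurable.

\subsection{Fleming--Viot case}

Consider $N$ individuals with types $x_1,\dots,x_N$ and empirical measure $X^N$. They mutate independently according to $P_t$. For each ordered pair $i\ne j$, individual $i$ adopts the type of $j$ at rate $\frac12\kappa(X^N,x_i,x_j)$.

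\begin{thm}
Assume {\bf (B)} with $b=0$, and suppose that $X_0^N\to\mu\in\mathscr P(E)$ in probability. Then $X^N$ converges in law, in the Skorokhod space, to the unique solution of \eqref{MP}, \eqref{FV} with $X_0=\mu$.
\end{thm}

\begin{proof}
Let $\phi\in\B$. By the symmetry of $\kappa$, the process $X_t^N(\phi)-\int_0^tX_s^N(A\phi)\d s$ is a martingale. Its jumps are at most $2\|\phi\|_\infty/N$. Its predictable bracket is the right side of \eqref{FV}, evaluated at $X^N$, plus
$$\frac1N\int_0^tX_s^N\big(A(\phi^2)-2\phi A\phi\big)\d s.$$
Since $E$ is compact, $X^N$ is tight with continuous limit points. By the continuity of $\kappa$, these satisfy \eqref{MP} and \eqref{FV} for $\phi\in\B$. The space $\B$ is dense and $P_t$-invariant, so it is a core for $A$, and the same holds for all $\phi\in D(A)$. Theorem \ref{T2} identifies the limit.
\end{proof}

\end{document}
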